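\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\op}[1]{O_{p}(#1)}
\newcommand{\normal}{\unlhd}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\gf}[1]{\operatorname{GF}(#1)}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{bigEnv}{Big Environment}
\renewcommand{\thebigEnv}{\Alph{bigEnv}}

\theoremstyle{plain}
\newtheorem{bigTheorem}[bigEnv]{Theorem}
\newtheorem*{UnnumberedConjecture}{Conjecture}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem*{UnnumberedDefinition}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Primitive pairs and characteristic subgroups of $O_{p}(G;R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    Let $R$ act coprimely on a finite group $G$ of characteristic $p$ and let $P$ be the
    intersection of the $R$-invariant Sylow $p$-subgroups of $G$.
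    Flavell conjectured that $P$ has a nontrivial characteristic subgroup, depending only on $P$,
    that is normal in $G$. This is known for $p>3$.
    We prove that the conjecture is equivalent to the existence of a self-centralizing
    characteristic $p$-functor that takes the same value on $P$ as on $O_{p}(G)$.
    For operator $r$-groups it is also equivalent to a pushing up statement about a single group,
    and to a nonexistence statement about pairs of groups.
    For $p=2,3$ we give a solvable example in which the functors $J$, $ZJ$, $K^{\infty}$
    and Stellmacher's functor all fail.
    The conjecture itself is not settled.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{PFpp} and \cite{PF}, Flavell showed that certain amalgams cannot exist
in the presence of coprime operator groups, first for $p$-solvable groups and then for $K$-groups.
He also proposed a conjecture that would explain these results.
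The purpose of this article is to determine what a solution of that conjecture has to look like.
We begin with the definitions. All groups are finite.

\begin{UnnumberedDefinition}
    Let $p$ be a prime. A group $G$ has \emph{characteristic $p$} if $C_{G}(\op{G}) \leq \op{G}$.
    If $R$ acts coprimely on $G$, we write \[
        \op{G;R}
    \]
    for the intersection of the $R$-invariant Sylow $p$-subgroups of $G$.
    An \emph{action} is a pair $(G,R)$ in which $G$ has characteristic $p$
    and $R$ acts coprimely on $G$.
\end{UnnumberedDefinition}

\begin{UnnumberedDefinition}
    A \emph{functor} $W$ assigns to each $p$-group $X$ a subgroup $W(X)$,
    in such a way that $W(X)\theta = W(X\theta)$ for every isomorphism $\theta$ defined on $X$.
    It is \emph{positive} if $W(X) \neq 1$ whenever $X \neq 1$, and
    \emph{self-centralizing} if $C_{X}(W(X)) \leq W(X)$ for all $X$.
    It is \emph{stable} if \[
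        W(\op{G;R}) = W(\op{G})
    \]
    for every action $(G,R)$.
\end{UnnumberedDefinition}

\begin{UnnumberedConjecture}[Flavell \cite{PF}]
    Every $p$-group $P \neq 1$ has a characteristic subgroup $W(P) \neq 1$
    that is normal in $G$ for all actions $(G,R)$ with $P = \op{G;R}$.
\end{UnnumberedConjecture}

\noindent For $p>3$ this was proved in \cite{PFezj} with Glauberman's functor $K^{\infty}$ \cite{GG2}.
We have not been able to prove or disprove it for $p=2$ or $p=3$.
Our results are a reformulation and an obstruction.

There are two known ways of producing a characteristic subgroup of a $p$-group $S$
that is normal in a group $G$ containing $S$.
Glauberman's $ZJ$-Theorem \cite{GG1} and the theorems of Stellmacher \cite{St}
and Flavell--Stellmacher \cite{FS} use an abelian subgroup and require $S$ to be a Sylow subgroup.
The functor $K^{\infty}$ is self-centralizing, needs only $\op{G} \leq S$,
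and is shown to be normal by proving $K^{\infty}(S) = K^{\infty}(\op{G})$; see \cite{PFk}.
The Conjecture asks only for normality, so either kind of argument might seem possible.
The main result says that it is equivalent to the existence of a functor of the second kind.

\begin{bigTheorem}\label{thmA}
    Let $p$ be a prime. The following are equivalent.
    \begin{enumerate}
        \item[(a)]  The Conjecture holds for $p$.
        \item[(b)]  There is a positive stable functor.
        \item[(c)]  There is a self-centralizing stable functor.
    \end{enumerate}
\end{bigTheorem}

\noindent The Conjecture requires one subgroup of $P$ to serve for all $G$ at once.
When the operator groups are $r$-groups for a fixed prime $r$, as they are in applications to
signalizer functors, this uniformity comes for free.

\begin{bigTheorem}\label{thmB}
    Let $p$ and $r$ be distinct primes and consider only those actions in which
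    an $r$-group acts on a nontrivial $r'$-group. The following are equivalent.
    \begin{enumerate}
        \item[(a)]  The Conjecture holds for these actions.
        \item[(b)]  For each action $(G,R)$, some nontrivial characteristic subgroup
                    of $\op{G;R}$ is normal in $G$.
        \item[(c)]  Whenever $(M_{1},R_{1})$ and $(M_{2},R_{2})$ are actions and \[
                        \theta : \op{M_{1};R_{1}} \longrightarrow \op{M_{2};R_{2}}
                    \]
                    is an isomorphism, there exists $1 \neq W \leq \op{M_{1};R_{1}}$
                    with $W \normal M_{1}$ and $W\theta \normal M_{2}$.
    \end{enumerate}
\end{bigTheorem}

\noindent The main theorem of \cite{PF} rules out weak primitive pairs $(M_{1},M_{2})$
of characteristic $p$ with $\op{M_{1};R_{1}} = \op{M_{2};R_{2}}$, when the $M_{i}$ are $K$-groups
and the $R_{i}$ are elementary abelian.
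Statement (c) is the corresponding assertion with weak primitivity replaced by
the absence of a common normal subgroup.
So making that replacement is exactly as hard as proving the Conjecture.
Theorems~\ref{thmA} and \ref{thmB} remain true, with the same proofs, if one restricts throughout
to solvable groups, $p$-solvable groups or $K$-groups, or to elementary abelian operator groups.
The proofs do not use the classification of finite simple groups.

The last result is unconditional.
Here $J(P)$ may be the subgroup generated by the abelian subgroups of maximal order,
or the one generated by the elementary abelian subgroups of maximal order.

\begin{bigTheorem}\label{thmC}
    Let $p \in \{2,3\}$. There is an action $(G,R)$ with $G$ solvable and $|R|=5$
    such that the following hold for $P = \op{G;R}$.
    \begin{enumerate}
        \item[(a)]  The normal closure $V$ of $\Omega_{1}(Z(P))$ in $G$ is elementary abelian
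                    and some element of $J(P)$ induces a transvection on $V$.
                    In particular, no subgroup $W$ with \[
                        \Omega_{1}(Z(P)) \leq W \leq C_{P}(J(P))
                    \]
                    is normal in $G$.
        \item[(b)]  Some abelian normal subgroup of $P$ lies in $J(P)$ but not in $\op{G}$.
    \end{enumerate}
\end{bigTheorem}

\noindent Part (a) excludes $Z(J(P))$, $\Omega_{1}(Z(J(P)))$ and Stellmacher's subgroup,
which lies between $\Omega_{1}(Z(P))$ and $\Omega_{1}(Z(J(P)))$ by \cite{St}.
Part (b) excludes $J(P)$, and also $K^{\infty}(P)$, which contains every abelian normal
subgroup of $P$; see \cite[Theorem~A]{PFk}.

All three proofs rest on the behaviour of $\op{G;R}$ in wreath products,
where it can have both $\op{H;R}$ and $\op{H}$ as direct factors.
The idea of defining a characteristic subgroup through all embeddings at once,
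rather than by an internal description, is Stellmacher's; see \cite{St} and \cite[\S 9.4]{KS}.

\section{Preliminaries}\label{prel}

Let $R$ act coprimely on $G$. We use the following standard facts, see \cite[\S 8.2]{KS}.
Every $R$-invariant $p$-subgroup of $G$ lies in an $R$-invariant Sylow $p$-subgroup,
and any two $R$-invariant Sylow $p$-subgroups are conjugate under $C_{G}(R)$.
Note that $\op{G} \leq \op{G;R}$, with equality if $R$ acts trivially.

\begin{Lemma}\label{prel:1}
    Let $R$ act coprimely on $G$ and let $N$ be an $R$-invariant normal subgroup of $G$.
    \begin{enumerate}
        \item[(a)]  $\op{N;R} = N \cap \op{G;R}$.
        \item[(b)]  If $N$ is a $p$-group then $\op{G/N;R} = \op{G;R}/N$.
        \item[(c)]  If $(G_{1},R_{1})$ and $(G_{2},R_{2})$ are actions and $|R_{1}||R_{2}|$ is coprime
                    to $|G_{1}||G_{2}|$, then $(G_{1} \times G_{2}, R_{1} \times R_{2})$ is an action and \[
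                        \op{G_{1} \times G_{2};R_{1} \times R_{2}} = \op{G_{1};R_{1}} \times \op{G_{2};R_{2}}.
                    \]
    \end{enumerate}
\end{Lemma}
\begin{proof}
    As $S$ ranges over the $R$-invariant Sylow $p$-subgroups of $G$, the groups $S \cap N$ range
    over those of $N$. If $N$ is a $p$-group, the groups $S/N$ range over those of $G/N$.
    This proves (a) and (b).
    For (c), the invariant Sylow $p$-subgroups of $G_{1} \times G_{2}$ are the products
    of invariant Sylow $p$-subgroups of the factors, and
    $\op{G_{1} \times G_{2}} = \op{G_{1}} \times \op{G_{2}}$.
\end{proof}

\begin{Lemma}\label{prel:2}
    Let $(G,R)$ be an action and $N$ an $R$-invariant normal $p$-subgroup of $G$.
    Set $P = \op{G;R}$, $Q = \op{G}$ and $\widetilde{G} = C_{G}(N)/Z(N)$.
    Then $(\widetilde{G},R)$ is an action and \[
        \op{\widetilde{G};R} = C_{P}(N)/Z(N), \qquad \op{\widetilde{G}} = C_{Q}(N)/Z(N).
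    \]
\end{Lemma}
\begin{proof}
    The two equalities follow from Lemma~\ref{prel:1}(a),(b), applied to $R$ and to the trivial group.
    Let $g \in C_{G}(N)$ be a $p'$-element that centralizes $C_{Q}(N)/Z(N)$.
    Since $C_{G}(N) \normal G$ we have $[Q,g] \leq C_{Q}(N)$.
    Thus $g$ acts trivially on each factor of the series \[
        1 \leq Z(N) \leq C_{Q}(N) \leq Q.
    \]
    By Coprime Action, $g$ centralizes $Q$. As $G$ has characteristic $p$, it follows that $g=1$.
    Hence $C_{\widetilde{G}}(\op{\widetilde{G}})$ is a normal $p$-subgroup of $\widetilde{G}$,
    and so $\widetilde{G}$ has characteristic $p$.
\end{proof}

\section{The subgroups $\op{G;R}$ in wreath products}\label{w}

Let $(H,R)$ be an action with $H \neq 1$.
Suppose that $R$ also acts on an abelian group $E$, written additively, whose order is coprime to $p|R|$.
Let $H^{E}$ be the group of functions $E \longrightarrow H$ and let \[
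    G = H \wr E = H^{E} \rtimes E,
\]
where $f^{d}(e) = f(e-d)$ for $f \in H^{E}$ and $d,e \in E$.
Let $\rho \in R$ act on $H^{E}$ by the rule $f^{\rho}(e^{\rho}) = f(e)^{\rho}$.
Then $(f^{d})^{\rho} = (f^{\rho})^{d^{\rho}}$, so $R$ acts on $G$.
Write $R_{e}$ for the stabilizer in $R$ of $e \in E$.

\begin{Lemma}\label{w:1}
    With this notation, $(G,R)$ is an action and the following hold.
    \begin{enumerate}
        \item[(a)]  $\op{G} = \op{H}^{E}$.
        \item[(b)]  $\op{G;R} = \prod_{e \in E} \op{H;R_{e}}$.
        \item[(c)]  If $W$ is a normal $p$-subgroup of $G$, then its projection into the coordinate $e$
                    is a subgroup of $\op{H}$ that does not depend on $e$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    Every $p$-subgroup of $G$ lies in $H^{E}$, which gives (a).
    Since $\op{H} \neq 1$ and $E$ permutes the coordinates faithfully, the centralizer of $\op{G}$
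    lies in $H^{E}$. It is therefore $C_{H}(\op{H})^{E}$, which is contained in $\op{G}$.
    Thus $(G,R)$ is an action.

    (b). The Sylow $p$-subgroups of $G$ are the products $\prod_{e} S_{e}$ of Sylow $p$-subgroups
    $S_{e}$ of $H$. Such a product is $R$-invariant if and only if $S_{e^{\rho}} = S_{e}^{\rho}$
    for all $e$ and $\rho$. In that case $S_{e}$ is $R_{e}$-invariant.
    Conversely, we may choose an arbitrary $R_{e}$-invariant $S_{e}$ for one $e$ in each orbit of $R$,
    and the condition then determines the other coordinates.
    So every $R_{e}$-invariant Sylow $p$-subgroup of $H$ occurs in coordinate $e$.
    Now intersect.

    (c). By (a), $W \leq \op{H}^{E}$. Moreover $W$ is normalized by $E$,
    which is transitive on the coordinates.
\end{proof}

\noindent In particular, the factor in (b) is $\op{H;R}$ when $R$ fixes $e$,
and it is $\op{H}$ when $R_{e} = 1$.

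For the rest of this section and in \S\ref{m}, let $\X$ be either the class of all actions or,
for a fixed prime $r \neq p$, the class of actions of $r$-groups on $r'$-groups.
The word \emph{stable} will refer to the actions in $\X$.
Note that $(X,1) \in \X$ for every $p$-group $X$.

\begin{UnnumberedDefinition}
    A \emph{system} is a finite family $\sys = (H_{i},R_{i})_{i \in I}$ of members of $\X$
    with each $H_{i} \neq 1$. Set \[
        P_{i} = \op{H_{i};R_{i}} \quad\mbox{and}\quad Q_{i} = \op{H_{i}}.
    \]
    A \emph{link from $i$ to $j$} is an isomorphism from $P_{i}$ or $Q_{i}$ onto $P_{j}$ or $Q_{j}$.
    We allow $i=j$.
    The system is \emph{connected} if any two indices are joined by a sequence of links.
    A \emph{solution} is a family of subgroups $W_{i} \leq Q_{i}$ such that \[
        W_{i}\theta = W_{j}
    \]
    for every link $\theta$ from $i$ to $j$. It is \emph{positive} if every $W_{i} \neq 1$.
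\end{UnnumberedDefinition}

\noindent The next result encodes a whole system in a single $p$-group.

\begin{Theorem}\label{w:2}
    Let $\sys = (H_{i},R_{i})_{i \in I}$ be a connected system.
    There exist actions $(G_{i},R_{i}) \in \X$ and an automorphism $\alpha$ of \[
        T = \prod_{i \in I} T_{i}, \qquad\mbox{where } T_{i} = \op{G_{i};R_{i}},
    \]
    with the following property. Set $\widehat{G}_{i} = G_{i} \times \prod_{j \neq i} T_{j}$.
    If $1 \neq W \leq T$ and both $W$ and $W\alpha$ are normal in every $\widehat{G}_{i}$,
    then $\sys$ has a positive solution.
\end{Theorem}
\begin{proof}
    Let $\Theta$ be the finite set of triples $(i,j,\theta)$ in which $\theta$ is a link from $i$ to $j$,
    and set $n = 2|\Theta|+1$.
    For each $i$ choose a prime $s_{i}$ that does not divide $p|R_{i}|$,
    and that is different from $r$ if $\X$ is the class attached to $r$.
    Let $E_{i}$ be the direct sum of $n$ copies of the regular $\gf{s_{i}}[R_{i}]$-module and set \[
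        G_{i} = H_{i} \wr E_{i}.
    \]
    Then $(G_{i},R_{i}) \in \X$.

    The set $E_{i}$ contains $n$ points fixed by $R_{i}$ and $n$ further points with trivial stabilizer.
    Indeed, if $R_{i} \neq 1$ we may take the sum of the elements of $R_{i}$, and the identity of $R_{i}$,
    in each of the $n$ summands. If $R_{i} = 1$ it suffices to note that $|E_{i}| \geq 2^{n} \geq 2n$.
    By Lemma~\ref{w:1}(b), \[
        T = \prod_{c} X_{c},
    \]
    where $c$ ranges over the disjoint union of the sets $E_{i}$.
    Among the coordinates in $E_{i}$ there are $n$ with $X_{c} = P_{i}$
    and $n$ others with $X_{c} = Q_{i}$.

    For each $(i,j,\theta) \in \Theta$ choose coordinates $c \in E_{i}$ and $c' \in E_{j}$ such that
    $X_{c}$ is the domain of $\theta$ and $X_{c'}$ is its image.
    Since $n > 2|\Theta|$, we can arrange that the $2|\Theta|$ chosen coordinates are distinct,
    and then each $E_{i}$ contains a coordinate that has not been chosen.
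    Define $\alpha$ as follows. For $u \in T$ and each chosen pair $c,c'$, set \[
        (u\alpha)_{c'} = u_{c}\theta \quad\mbox{and}\quad (u\alpha)_{c} = u_{c'}\theta^{-1}.
    \]
    Leave all other coordinates unchanged. Then $\alpha$ is an automorphism of $T$.

    Let $W$ be as in the statement.
    The projection of $W$ into $G_{i}$ is a normal $p$-subgroup of $G_{i}$.
    By Lemma~\ref{w:1}(c), $W$ has the same projection $W_{i} \leq Q_{i}$ into every coordinate in $E_{i}$.
    Likewise $W\alpha$ has the same projection $W_{i}^{*}$ into every coordinate in $E_{i}$.
    Looking at a coordinate that was not chosen, we see that \[
        W_{i}^{*} = W_{i}.
    \]
    Now let $(i,j,\theta) \in \Theta$, with chosen coordinates $c$ and $c'$.
    The projection of $W\alpha$ into $c'$ is $W_{i}\theta$. Consequently \[
        W_{i}\theta = W_{j}^{*} = W_{j},
    \]
    so $(W_{i})_{i \in I}$ is a solution.
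    Since $W \neq 1$, some $W_{i}$ is nontrivial.
    As $\sys$ is connected, all the $W_{i}$ have the same order, so the solution is positive.
\end{proof}

\section{Proof of the main theorems}\label{m}

\begin{Lemma}\label{m:1}
    Suppose that every connected system has a positive solution.
    Then there is a positive stable functor.
\end{Lemma}
\begin{proof}
    There are no links between different connected components of a system,
    so every system $\sys$ has a positive solution.
    In any solution $W_{i}$ is characteristic in $Q_{i}$, since the automorphisms of $Q_{i}$ are links.
    Hence the termwise product of two solutions is a solution.
    It follows that $\sys$ has a largest solution, and this is positive.
    Write $W_{\sys}(H,R)$ for its term at the member $(H,R)$ of $\sys$.
    A solution restricts to a solution of any subsystem, so \[
        W_{\sys'}(H,R) \leq W_{\sys}(H,R) \quad\mbox{whenever } \sys \subseteq \sys'.
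    \]

    Let $X \neq 1$ be a $p$-group.
    Choose a system $\sys_{X}$ containing $(X,1)$ for which $W_{\sys_{X}}(X,1)$ has least order,
    and call this subgroup $W(X)$. Set $W(1) = 1$.
    Then $W(X) \neq 1$ and
    \begin{equation}\tag{$*$}
        W_{\sys}(X,1) = W(X) \quad\mbox{for every system } \sys \supseteq \sys_{X}.
    \end{equation}

    Let $\theta : X \longrightarrow Y$ be an isomorphism.
    It is a link in the system $\sys_{X} \cup \sys_{Y}$, so $(*)$ gives $W(X)\theta = W(Y)$.
    Thus $W$ is a positive functor.

    Let $(G,R) \in \X$ with $G \neq 1$. Set $P = \op{G;R}$ and $Q = \op{G}$,
    and let $\sys$ consist of $\sys_{P}$, $\sys_{Q}$ and $(G,R)$.
    The identity maps of $P$ and $Q$ are links from $(G,R)$ to $(P,1)$ and $(Q,1)$ respectively.
    Using $(*)$ we obtain \[
        W(P) = W_{\sys}(G,R) = W(Q).
    \]
    Hence $W$ is stable.
\end{proof}

\begin{Lemma}\label{m:2}
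    If there is a positive stable functor then there is a self-centralizing stable functor.
\end{Lemma}
\begin{proof}
    For each $p$-group $X$, let $K(X)$ be the subgroup generated by the groups $W(X)$
    as $W$ ranges over all stable functors.
    Then $K$ is the largest stable functor, and by hypothesis it is positive. Set \[
        \widetilde{X} = C_{X}(K(X))/Z(K(X))
    \]
    and let $L(X)$ be the inverse image of $K(\widetilde{X})$ in $C_{X}(K(X))$.
    Clearly $L$ is a functor.

    We claim that $L$ is stable. Let $(G,R) \in \X$ and set $P = \op{G;R}$ and $Q = \op{G}$.
    Put \[
        N = K(P) = K(Q).
    \]
    Then $N$ is characteristic in $Q$, so it is an $R$-invariant normal $p$-subgroup of $G$.
    Set $\widetilde{G} = C_{G}(N)/Z(N)$. By Lemma~\ref{prel:2}, $(\widetilde{G},R) \in \X$ and \[
        \op{\widetilde{G};R} = \widetilde{P}, \qquad \op{\widetilde{G}} = \widetilde{Q}.
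    \]
    Since $K$ is stable we have $K(\widetilde{P}) = K(\widetilde{Q})$.
    Taking inverse images gives $L(P) = L(Q)$, as claimed.

    By the maximality of $K$, \[
        L(X) \leq K(X) \cap C_{X}(K(X)) = Z(K(X))
    \]
    for all $X$. This says that $K(\widetilde{X}) = 1$.
    As $K$ is positive, it follows that $\widetilde{X} = 1$.
    Thus $K$ is self-centralizing.
\end{proof}

Theorem~\ref{thmA} is the case of the next result in which $\X$ is the class of all actions.

\begin{Theorem}\label{m:3}
    The following are equivalent.
    \begin{enumerate}
        \item[(a)]  The Conjecture holds for the actions in $\X$.
        \item[(b)]  Every connected system has a positive solution.
        \item[(c)]  There is a positive stable functor.
        \item[(d)]  There is a self-centralizing stable functor.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    Assume (a). Let $\sys$ be a connected system and adopt the notation of Theorem~\ref{w:2}.
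    Let $R_{i}$ act trivially on the factors $T_{j}$ of $\widehat{G}_{i}$ with $j \neq i$.
    Since $p$ divides $|H_{i}|$, it does not divide $|R_{i}|$.
    Lemma~\ref{prel:1}(c) now shows that $(\widehat{G}_{i},R_{i}) \in \X$ and \[
        \op{\widehat{G}_{i};R_{i}} = T
    \]
    for every $i$. By (a), there is a nontrivial characteristic subgroup $W$ of $T$ that is
    normal in every $\widehat{G}_{i}$. Then $W\alpha = W$, and Theorem~\ref{w:2} proves (b).

    Lemma~\ref{m:1} shows that (b) implies (c), and Lemma~\ref{m:2} that (c) implies (d).
    Finally, a self-centralizing functor $W$ is positive.
    If $W$ is also stable then $W(\op{G;R}) = W(\op{G}) \normal G$ for every $(G,R) \in \X$.
    So (d) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
    Let $\X$ be the class of actions of $r$-groups on $r'$-groups.
    If (a) holds then Theorem~\ref{m:3} provides a positive stable functor $W$.
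    The subgroups $W(\op{G;R})$ and $W(\op{M_{1};R_{1}})$ then have the properties
    required in (b) and (c) respectively.

    For the converses, let $\sys$ be a connected system and adopt the notation of Theorem~\ref{w:2}.
    Set \[
        G = \prod_{i \in I} G_{i} \quad\mbox{and}\quad R = \prod_{i \in I} R_{i}.
    \]
    Then $R$ is an $r$-group and $G$ is an $r'$-group.
    By Lemma~\ref{prel:1}(c), $(G,R) \in \X$ and $\op{G;R} = T$.
    Note that each $\widehat{G}_{i}$ is a subgroup of $G$.

    If (b) holds, let $W$ be a nontrivial characteristic subgroup of $T$ that is normal in $G$.
    If (c) holds, apply it with $M_{1} = M_{2} = G$, $R_{1} = R_{2} = R$ and $\theta = \alpha$.
    In either case we obtain $1 \neq W \leq T$ such that both $W$ and $W\alpha$ are normal in $G$.
    By Theorem~\ref{w:2}, $\sys$ has a positive solution.
    Now (a) follows from Theorem~\ref{m:3}.
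\end{proof}

\noindent The only operations performed on actions in \S\ref{w} and \S\ref{m} are direct products,
wreath products with elementary abelian groups, and passage to a section of $G$.
This justifies the remark on restricted classes that follows Theorem~\ref{thmB}.

\section{The example}\label{e}

\begin{proof}[Proof of Theorem~\ref{thmC}]
    Let $p \in \{2,3\}$ and let $R$ be cyclic of order $5$.
    We first construct an action $(H,R)$ in which $\op{H;R}$ is a Sylow subgroup,
    and then apply Lemma~\ref{w:1}.

    In $\SL_{4}(p)$, let $A_{0}$ be the group of block upper unitriangular matrices with diagonal blocks
    of sizes $1,2,1$, and let $L \cong \SL_{2}(p)$ be the middle diagonal block.
    Then $A_{0}$ is extraspecial of order $p^{5}$.
    The group $L$ centralizes $Z(A_{0})$ and acts faithfully on $A_{0}/Z(A_{0})$.
    Let $t = 1 + e_{23} \in L$ and let \[
        B_{0} = \{\, 1 + ae_{13} + be_{14} + ce_{24} \mid a,b,c \in \gf{p} \,\}.
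    \]
    Then $B_{0}$ is an elementary abelian normal subgroup of $A_{0}$ of order $p^{3}$.
    It is centralized by $t$ and contains $[A_{0},t]$.
    Set $O = O_{p'}(L)$, which is cyclic of order $3$ if $p=2$ and quaternion of order $8$ if $p=3$.
    The element $t$ centralizes $O'$ and acts nontrivially on $O/O'$.

    Let $A$ be the central product of five copies of $A_{0}$, so $A$ is extraspecial of order $p^{21}$.
    Let $B$ be the product of the five copies of $B_{0}$.
    It is elementary abelian of order $p^{11}$, which is the largest order of an abelian subgroup of $A$.
    The group $L^{5}$ acts on $A$ and is faithful on $A/Z(A)$.
    Let $R$ permute the five factors of $A$, and those of $L^{5}$, cyclically. Set \[
        x = (t,t,t,t,t) \quad\mbox{and}\quad
        K = \{\, (k_{1},\ldots,k_{5}) \in O^{5} \mid k_{1}k_{2}k_{3}k_{4}k_{5} \in O' \,\}.
    \]
    Then $K$ is a $p'$-group that is invariant under $x$ and $R$.
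    It contains $(k,k^{-1},1,1,1)$ for every $k \in O$, so $[K,x] \neq 1$.
    Since $5$ is coprime to $|O/O'|$, the group $C_{K}(R)$ is the diagonal copy of $O'$.
    In particular, $x$ centralizes $C_{K}(R)$.

    Let $U = \langle u,v \rangle$ be elementary abelian of order $p^{2}$.
    Let $K$ and $R$ act trivially on $U$, and let $u^{x} = uv$ and $v^{x} = v$. Define \[
        Q = A \times U, \qquad H = Q \rtimes K\langle x \rangle, \qquad S = Q\langle x \rangle.
    \]

    \begin{Claim}\label{e:1}
        $(H,R)$ is an action, $\op{H} = Q$ and $\op{H;R} = S$.
    \end{Claim}
    \begin{proof}
        The group $H$ is a solvable $\{2,3\}$-group, so $R$ acts coprimely on it.
        As $[K,x] \neq 1$ we have $\op{K\langle x \rangle} = 1$, whence $\op{H} = Q$.
        Since $K\langle x \rangle$ is faithful on $A/Z(A)$, we have $C_{H}(Q) \leq Q$.
        Now $S$ is an $R$-invariant Sylow $p$-subgroup of $H$, and it is normalized by \[
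            C_{H}(R) = C_{Q}(R)C_{K}(R)\langle x \rangle.
        \]
        Hence it is the only one.
    \end{proof}

    Set $C = \langle x \rangle \times B \times \langle v \rangle$,
    an elementary abelian group of order $p^{13}$.

    \begin{Claim}\label{e:2}
        $C \normal S$, and $p^{13}$ is the largest order of an abelian subgroup of $Q$ and of $S$.
    \end{Claim}
    \begin{proof}
        We have $B\langle v \rangle \normal S$ and $[Q,x] \leq B\langle v \rangle$, so $C \normal S$.
        The largest order of an abelian subgroup of $Q$ is $|B \times U| = p^{13}$,
        and every abelian subgroup of $Q$ of this order contains $U$.
        Let $D$ be an abelian subgroup of $S$ with $D \not\leq Q$.
        Then $D$ does not centralize $U$, so $U \not\leq D \cap Q$.
        Thus $|D \cap Q| \leq p^{12}$ and $|D| \leq p^{13}$.
    \end{proof}

    Let $R$ act faithfully on a cyclic group $E$ of order $11$ and set $G = H \wr E$.
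    Then $G$ is solvable, and $R_{e} = 1$ for all $e \neq 0$.
    By Lemma~\ref{w:1} and Claim~\ref{e:1}, $(G,R)$ is an action with \[
        \op{G} = Q^{E} \quad\mbox{and}\quad P = \op{G;R} = S \times Q^{10}.
    \]
    We identify $S$ with the factor in coordinate $0$.
    An abelian subgroup of a direct product lies in the product of its projections.
    So Claim~\ref{e:2} implies that the elementary abelian group \[
        C \times (B \times U)^{10}
    \]
    has the largest order of any abelian subgroup of $P$.
    Thus $C \leq J(P)$, for either definition of $J$.
    Since $C \normal P$ and $x \in C \setminus \op{G}$, this proves (b).

    The group $Z(Q) = Z(A) \times U$ is elementary abelian, and $Z(S) \leq Z(Q)$ because
    $H$ has characteristic $p$. Hence \[
        \Omega_{1}(Z(P)) = Z(S) \times Z(Q)^{10}.
    \]
    As $E$ is transitive on the coordinates, the normal closure of this subgroup in $G$ is
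    $V = Z(Q)^{E}$, which is elementary abelian.
    The element $x \in J(P)$ centralizes every coordinate of $V$ other than $0$.
    In coordinate $0$ it centralizes $Z(A)$ and induces a transvection on $U$.
    So $x$ induces a transvection on $V$.
    Any normal subgroup of $G$ that contains $\Omega_{1}(Z(P))$ contains $V$,
    and is therefore not centralized by $J(P)$. This proves (a).
\end{proof}

\begin{thebibliography}{9}

\bibitem{PFezj}
P.~Flavell, \emph{An equivariant analogue of Glauberman's $ZJ$-theorem},
J. Algebra \textbf{257} (2002), 249--264.

\bibitem{PFpp}
P.~Flavell, \emph{Primitive pairs of $p$-solvable groups},
J. Algebra \textbf{324} (2010), 841--859.

\bibitem{PF}
P.~Flavell, \emph{Primitive pairs of $K$-groups}, arXiv preprint, September 2016.

\bibitem{PFk}
P.~Flavell, \emph{Notes on $K^{\infty}$}, arXiv:2608.11893.

\bibitem{FS}
P.~Flavell and B.~Stellmacher, \emph{A new characteristic subgroup for finite $p$-groups},
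Trans. Amer. Math. Soc. \textbf{375} (2022), 1703--1724.

\bibitem{GG1}
G.~Glauberman, \emph{A characteristic subgroup of a $p$-stable group},
Canad. J. Math. \textbf{20} (1968), 1101--1135.

\bibitem{GG2}
G.~Glauberman, \emph{Prime-power factor groups of finite groups II},
Math. Z. \textbf{117} (1970), 46--56.

\bibitem{KS}
H.~Kurzweil and B.~Stellmacher, \emph{The theory of finite groups: an introduction},
Universitext, Springer, New York, 2004.

\bibitem{St}
B.~Stellmacher, \emph{A characteristic subgroup of $\Sigma_{4}$-free groups},
Israel J. Math. \textbf{94} (1996), 367--379.

\end{thebibliography}

\end{document}
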